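\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{An exact solution and sharp bounds for the decay of $\Xi(1690)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coupled channel calculations generate a narrow $\Xi(1690)$ for particular choices of the regulator. We study all choices at once. The decay of this state is governed by $\gamma=-\im(1/A)$, where $A$ is the $\bar K\Sigma$ scattering length, and we derive two sharp bounds on $\gamma$ for a general on-shell factorized kernel. We then solve the Weinberg-Tomozawa problem with SU(3)-broken masses in closed form. We prove that $2.0<\gamma<54.5$ MeV for arbitrary $\pi\Xi$ and $\bar K\Sigma$ subtraction constants and a wide natural range of the other two. In the zero-range approximation this limits the width to about 24 MeV at the mass measured by BABAR. The same kernel, which has been thought to give too small a width, can produce a pole exactly at the BABAR values, $M=1684.7$ MeV and $\Gamma=8.1$ MeV, while satisfying both the BELLE branching ratio and the limit on the $\pi\Xi$ mode. We also bound the effect of vector-baryon channels coupled with any strength, under two stated conditions, and obtain their preferred coupling pattern from SU(3). Isospin symmetry is assumed.
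\end{abstract}

\section{Introduction}

The $\Xi(1690)$ lies at the $\bar K\Sigma$ threshold and can decay in $s$-wave to $\pi\Xi$ and $\bar K\Lambda$, with ample phase space. Nevertheless, BABAR and BELLE find widths of only about 8 and 11 MeV \cite{babar,belle}, and the $\pi\Xi$ mode is strongly suppressed \cite{pdg}. Later measurements range from 13 to 81 MeV (see Refs.~\cite{lhcb,bes} and the compilation in Ref.~\cite{veloso}). It is therefore useful to know which widths meson-baryon dynamics can produce.

Khemchandani {\it et al.}~\cite{source,cascades} coupled four pseudoscalar-baryon channels to five vector-baryon channels. With a cut-off of 800 MeV they obtained a pole at $1687-i2$ MeV, stable under a change of the cut-off by 30 MeV, and they did not find the pole without the vector mesons. Calculations with the Weinberg-Tomozawa (WT) kernel alone \cite{ramos,garcia,sekihara,li} can generate the state with other regulators, with widths of 1--5 MeV for the neutral or isospin-averaged pole \cite{sekihara,li}. Larger widths have been obtained by adding Born and next-to-leading order terms \cite{feijoo}. Recently the nine-channel model has been fitted to mass spectra \cite{veloso}, and a virtual state has been proposed \cite{he}. These are all numerical studies at selected parameters, so they do not separate the consequences of the interaction from those of the regulator.

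In the next section we make this separation analytically. We first derive bounds for a general kernel, then solve the WT problem and compare with the data. After that we add the vector mesons and comment on the other spin-isospin configurations. The bounds on the scattering length and the pole equation are exact. The conversion of a scattering length into a width is approximate, and we indicate where it is used. All our numbers are evaluations of the closed formulas given below.

\section{Formalism and Results}

We label the isospin 1/2 channels $\pi\Xi$, $\bar K\Lambda$, $\bar K\Sigma$, $\eta\Xi$ by $i=1,\dots,4$. At total energy $W$, the meson has mass $m_i$ and energy $\omega_i$, the baryon has mass $M_i$ and energy $E_i$, and $k_i$ is their momentum. As in Ref.~\cite{cascades}, the amplitude is
\begin{equation}
T=(1-VG)^{-1}V .
\end{equation}
For an open channel $\im G_i=-\rho_i$, with $\rho_i=M_ik_i/(4\pi W)$, and the regulator only affects $\re G_i$. At a given real energy any regulator can thus be represented by real constants $a_i$ in
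\begin{align}
G_i&=\frac{M_i}{8\pi^2}\,(a_i+L_i),\nonumber\\
L_i&=2\ln\frac{M_i}{630~{\rm MeV}}+\frac{2\omega_i}{W}\ln\frac{m_i}{M_i}
+\frac{2k_i}{W}\Big[{\rm arsinh}\frac{k_i}{m_i}+{\rm arsinh}\frac{k_i}{M_i}-i\pi\Big].\label{loop}
\end{align}
We choose $\re k_{1,2}>0$ and $\im k_{3,4}>0$. This is the sheet reached from the physical axis just below the $\bar K\Sigma$ threshold, $W_0=1688.8$ MeV. We use, in MeV, $m_{\pi,K,\eta}=138.0$, $495.6$, $547.9$ and $M_{\Lambda,\Sigma,\Xi}=1115.7$, $1193.2$, $1318.3$, with the decay constants $f_{\pi,K,\eta}=93$, $113.46$, $120.9$ of Ref.~\cite{cascades}.

The $\bar K\Sigma$ scattering length is $A=-c\,T_{33}(W_0)$, with $c=M_\Sigma/(4\pi W_0)$, and we write
\begin{equation}
1/A=-\kappa-i\gamma,\qquad c\,\gamma=\im\big[1/T_{33}(W_0)\big].
\end{equation}
In the standard zero-range approximation \cite{dalitz} the pole lies at $k_3=i\kappa-\gamma$. It is a quasibound state for $\kappa>0$ and a virtual one for $\kappa<0$. In both cases
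\begin{equation}
\Gamma\simeq\frac{2\gamma}{\mu}\sqrt{\gamma^2+2\mu\,(W_0-M)},\label{zr}
\end{equation}
where $\mu=350$ MeV is the reduced mass. At a given mass, a narrow state therefore means a small $\gamma$.

To bound $\gamma$, we eliminate the channels that are closed at $W_0$ in the usual way \cite{feshbach}. These are $\eta\Xi$ and any number of vector-baryon channels. This leaves a real symmetric $3\times3$ kernel $U$, which may also contain Born and higher order terms. Suppose that $U$ is invertible and let $H=U^{-1}-G$. At $W_0$ the only imaginary parts in $H$ are $\im H_{11}=\rho_1$ and $\im H_{22}=\rho_2$. {\it Then, for all $a_1$ and $a_3$,}
\begin{equation}
\frac{\rho_1\rho_2H_{23}^2}{\mathcal N}\;\le\; c\,\gamma\;\le\;
\frac{\rho_1\rho_2H_{23}^2+|H_{13}H_{22}-H_{12}H_{23}|^2}{\mathcal N},\label{general}
\end{equation}
{\it where $\mathcal N=\rho_1|H_{22}|^2+\rho_2H_{12}^2$, and neither limit can be improved.} To prove this, eliminate channel 2 and then channel 1:
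\begin{equation}
\frac1{T_{33}}=H_{33}-\frac{H_{23}^2}{H_{22}}-\frac{\zeta^2}{h},\qquad
\zeta=H_{13}-\frac{H_{12}H_{23}}{H_{22}},\qquad h=H_{11}-\frac{H_{12}^2}{H_{22}} .
\end{equation}
The constant $a_3$ enters only the real number $H_{33}$. The constant $a_1$ enters only $\re h$, while $\im h=\mathcal N/|H_{22}|^2$. As $a_1$ runs over the extended real line, $-1/h$ describes the circle with center $i/(2\,\im h)$ and radius $1/(2\,\im h)$. Hence $\im(-\zeta^2/h)$ covers the interval from $-(\im\zeta)^2/\im h$ to $(\re\zeta)^2/\im h$. Adding $\rho_2H_{23}^2/|H_{22}|^2$ and using $\im\zeta=\rho_2H_{12}H_{23}/|H_{22}|^2$ gives the lower limit. The length of the interval, $|\zeta|^2/\im h$, gives the upper one.

A second bound requires no knowledge of the interaction among the decay channels. For $U_{33}\neq0$ and $i=1,2$, let $t_i=U_{i3}/U_{33}$ and $\xi_i=\re G_i/\im G_i$. {\it Then, for all $U_{11}$, $U_{12}$ and $U_{22}$,}
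\begin{equation}
\gamma\le\sum_{i=1,2}\frac{M_i}{M_\Sigma}\,k_i\,t_i^2\,(1+\xi_i^2).\label{ratio}
\end{equation}
Indeed, with the $2\times2$ matrix $U'_{ij}=U_{ij}-U_{33}t_it_j$, block inversion gives
\begin{equation}
\frac1{T_{33}}=\frac1{U_{33}}-G_3-t^Tx,\qquad x=\big[{\rm diag}(G_1^{-1},G_2^{-1})-U'\big]^{-1}t .
\end{equation}
Since $t$ and $U'$ are real, $c\gamma=\im(x^\dagger t)=\sum_i\rho_i|x_i|^2/|G_i|^2$. The Cauchy-Schwarz inequality gives $(c\gamma)^2\le|x^\dagger t|^2\le c\gamma\sum_it_i^2|G_i|^2/\rho_i$, which is Eq.~(\ref{ratio}). Equality holds for $U'={\rm diag}(\re G_i^{-1})$.

We now consider the WT kernel \cite{ramos,cascades},
\begin{equation}
V_{ij}=-\frac{C_{ij}N_iN_j}{4f_if_j}\,(2W-M_i-M_j),\qquad
C=\frac12\begin{pmatrix}4&-3&-1&0\\-3&0&0&-3\\-1&0&4&3\\0&-3&3&0\end{pmatrix},
\end{equation}
where $N_i^2=(E_i+M_i)/(2M_i)$. The mass differences can be absorbed almost entirely by a rescaling, because
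\begin{equation}
2W-M_i-M_j=\frac{(2W-M_i-M_\Xi)(2W-M_j-M_\Xi)-(M_\Xi-M_i)(M_\Xi-M_j)}{2(W-M_\Xi)} .\label{identity}
\end{equation}
The second term in the numerator vanishes if either baryon is a $\Xi$. Since $C_{22}=C_{23}=0$, it contributes only to $V_{33}$. We thus have, exactly,
\begin{gather}
V_{ij}=-\sqrt{\sigma_i\sigma_j}\,B_{ij},\qquad B_{ij}=C_{ij}-\epsilon\,\delta_{i3}\delta_{j3},\nonumber\\
\sigma_i=\frac{N_i^2(2W-M_i-M_\Xi)^2}{8f_i^2(W-M_\Xi)},\qquad
\epsilon=\frac{2(M_\Xi-M_\Sigma)^2}{(2W-M_\Sigma-M_\Xi)^2}.
\end{gather}
Apart from the small number $\epsilon$, all SU(3) breaking and all regulator dependence are contained in the four variables $z_i=-\sigma_iG_i$.

Near a pole $T_{ij}\simeq g_ig_j/(W-W_R)$, and $v_i=g_i/\sqrt{\sigma_i}$ satisfies $v_i=\sum_jB_{ij}z_jv_j$. Define
\begin{align}
n_1&=18z_2z_4-2, & n_2&=3z_1-9z_4(1-2z_1),\nonumber\\
n_4&=6-12z_1-18z_1z_2, & \Delta&=(1-2z_1)(4-9z_2z_4)-9z_1z_2 .
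\end{align}
Substitution shows that rows 1, 2 and 4 are solved by $(v_1,v_2,z_3v_3,v_4)=(n_1,n_2,\Delta,n_4)$. For $\Delta\neq0$ this solution is unique up to normalization. Since $C$ annihilates the decuplet vector $(1,1,1,-1)$, row 3 then gives $v_3=n_3\equiv n_4-n_1-n_2-\epsilon\Delta$. The pole condition and the couplings are therefore
\begin{equation}
z_3\,n_3=\Delta,\qquad g_i\propto\sqrt{\sigma_i}\,n_i ,\label{pole}
\end{equation}
at any complex energy.

To evaluate Eq.~(\ref{general}), we eliminate $\eta\Xi$, which adds $z_4B_{i4}B_{4j}$ to $B_{ij}$. Inverting the resulting $3\times3$ matrix gives, with $d=1+\epsilon(z_4-\frac12)$,
\begin{equation}
\sqrt{\sigma_i\sigma_j}\,H_{ij}=z_i\delta_{ij}+\frac1d
\begin{pmatrix}
(1-\frac\epsilon2)z_4& z_4+\frac{2-\epsilon}3& z_4\\[2pt]
z_4+\frac{2-\epsilon}3& z_4+\frac56-\frac{4\epsilon}9& z_4+\frac16\\[2pt]
z_4& z_4+\frac16& z_4-\frac12
\end{pmatrix}_{ij},
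\end{equation}
as can be checked by multiplication. The minor of this matrix which enters Eq.~(\ref{general}) is $(z_2z_4-\frac19)/d$. With $y_i=\im z_i$ and $k_0=1/(c\,\sigma_3)$, we obtain $\gamma_-\le\gamma\le\gamma_+$, where
\begin{gather}
\gamma_\pm=k_0\,\frac{P_\pm}{\mathcal D},\qquad
P_-=y_1y_2\Big(z_4+\frac16\Big)^2,\qquad P_+=P_-+\Big|z_2z_4-\frac19\Big|^2,\nonumber\\
\mathcal D=y_1\Big|d\,z_2+z_4+\frac56-\frac{4\epsilon}9\Big|^2+y_2\Big(z_4+\frac{2-\epsilon}3\Big)^2 .\label{gpm}
\end{gather}
At $W_0$ the numbers $y_1=0.4123$, $y_2=0.2917$, $\epsilon=0.0417$ and $k_0=904.7$ MeV do not depend on the regulator. Only $r=\re z_2$ and $z_4$ remain free, and we let them vary over
\begin{equation}
0\le r\le1,\qquad 0\le z_4\le\tfrac13 .\label{box}
\end{equation}
This means $-42.4\le\re G_2\le0$ MeV and $-26.8\le G_4\le0$ MeV, or $-3.80\le a_2\le-0.80$ and $-3.55\le a_4\le-1.95$. The range contains every point of the natural window $-3.5\le a_i\le-1$ of Ref.~\cite{feijoo} for which the closed $\eta\Xi$ loop is negative, as it is for any momentum cut-off. {\it Throughout the range (\ref{box}), and for all real $a_1$ and $a_3$,}
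\begin{equation}
2.0~{\rm MeV}<\gamma<54.5~{\rm MeV},\label{main}
\end{equation}
{\it and both constants are optimal to the digits shown.}

For the upper limit, let $\lambda=54.5/904.7$. The function $P_+-\lambda\mathcal D$ is quadratic in $z_4$, with leading coefficient
\begin{equation}
y_1y_2+|z_2|^2-\lambda\big(y_1|1+\epsilon z_2|^2+y_2\big)>0.205-0.045>0 .
\end{equation}
Its maximum therefore lies at $z_4=0$ or $z_4=\frac13$. At $z_4=0$ it decreases with $r$. At $z_4=\frac13$ it is convex in $r$, since $\frac19>\lambda y_1d^2$. It is thus enough to check the corners $(r,z_4)=(0,0)$, $(0,\frac13)$ and $(1,\frac13)$, where $\gamma_+=32.9$, $54.46$ and $36.4$ MeV.

For the lower limit, note that $\mathcal D$ increases with $r$. Also, $\mathcal D$ is a sum of three squares $(\alpha+\beta z_4)^2$ with $\alpha>\beta/6>0$, so $\mathcal D/P_-$ decreases with $z_4$. The minimum of $\gamma_-$ is therefore at $(1,0)$, where it is $2.04$ MeV. Optimality follows from that of Eq.~(\ref{general}). This proves Eq.~(\ref{main}).

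At the BABAR mass, the approximation (\ref{zr}) turns Eq.~(\ref{main}) into $0.6\le\Gamma\le24$ MeV. The narrowness of a threshold state is thus a property of the kernel and needs no tuning, although the actual width depends strongly on the regulator. The interval contains the BABAR and BELLE widths. The Breit-Wigner width of 81 MeV in Ref.~\cite{bes} lies far outside it.

Equation~(\ref{gpm}) can be checked against published poles. For the sets ``$\Lambda$'' and ``Fit'' of Ref.~\cite{sekihara}, $(a_2,a_4)=(-2.15,-2.57)$ and $(-2.07,-3.31)$, it gives $\gamma=9.5$--$13.3$ MeV and $17.8$--$22.8$ MeV. That work has slightly different decay constants and split $\bar K\Sigma$ thresholds, for which the zero-range estimate is $\gamma\simeq|\re(2k_{K^-\Sigma^+}+k_{\bar K^0\Sigma^0})|/3$. Its poles, $1682.6-i0.8$ and $1684.3-i0.5$ MeV, give 10 and 21 MeV, inside the two intervals. The nine-channel pole of Ref.~\cite{source} corresponds to a similar value, $\gamma\simeq18$ MeV.

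We next show, without the zero-range approximation, that {\it there are real subtraction constants for which the WT amplitude has a pole at the BABAR central values, $W_R=1684.7-i4.05$ MeV.} Write $z_i=-\ell_i(a_i+L_i)$, with $\ell_i=\sigma_iM_i/(8\pi^2)$. The values at $W_R$ are listed in Table~\ref{inputs}.

\begin{table}[ht]
\centering
\caption{Input to Eq.~(\ref{a3}) at $W_R=1684.7-i4.05$ MeV, where $\epsilon=0.0425+i0.0008$.}\label{inputs}
\begin{tabular}{ccc}\hline
Channel&$\ell_i$&$L_i$\\\hline
$\pi\Xi$&$0.35824-i0.00407$&$1.2048-i1.1312$\\
$\bar K\Lambda$&$0.33106-i0.00227$&$0.7714-i0.8612$\\
$\bar K\Sigma$&$0.29461-i0.00245$&$0.9725+i0.0823$\\
$\eta\Xi$&$0.20536-i0.00235$&$1.9580+i0.0086$\\\hline
\end{tabular}
\end{table}

Equation~(\ref{pole}) becomes
\begin{equation}
a_3=-L_3-\frac{\Delta}{\ell_3\,n_3},\label{a3}
\end{equation}
whose right side depends only on $a_1$, $a_2$ and $a_4$. We need it to be real. For $(a_1,a_2)=(-3.5,-1.5)$ it equals $-2.20-i0.004$ at $a_4=-3.3$ and $-2.14+i0.003$ at $a_4=-3.5$. It is continuous in between, because $n_3$ is linear in $a_4$ and $\im n_3<-14$ at both ends. Its imaginary part therefore has a zero, which defines set A. For $(a_1,a_2)=(-4.2,-1.5)$ it equals $-2.24-i0.004$ at $a_4=-3.2$ and $-2.17+i0.004$ at $a_4=-3.4$, and the same argument defines set B. Rounded, the solutions are
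\begin{equation}
(a_1,a_2,a_3,a_4)=\begin{cases}(-3.5,\,-1.5,\,-2.17,\,-3.41),&\text{set A},\\ (-4.2,\,-1.5,\,-2.21,\,-3.29),&\text{set B}.\end{cases}
\end{equation}
Both lie in the range (\ref{box}), and set A also lies in the window of Ref.~\cite{feijoo}. Set A has $\gamma=28.1$ MeV, for which Eq.~(\ref{zr}) gives 9.7 MeV. In this case the zero-range formula overestimates the exact width by 20\%.

The couplings from Eq.~(\ref{pole}) are given in Table~\ref{results}. We estimate the partial widths by $\Gamma_i\propto M_i|g_i|^2|\re k_i(W_R)|$, which for nonrelativistic phase space is its average over a Lorentzian. For the pole and couplings of Ref.~\cite{source} this gives $\Gamma_3/\Gamma_2=1.86$, close to the ratio $54.5/28.5=1.91$ of the fractions quoted there. The data constrain
\begin{equation}
R_1=\frac{\Gamma(K^-\Sigma^+)}{\Gamma(\bar K^0\Lambda)}=\frac{2\Gamma_3}{3\Gamma_2},\qquad
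R_2=\frac{\Gamma(\pi\Xi)}{\Gamma(\bar K\Sigma)}=\frac{\Gamma_1}{\Gamma_3}.
\end{equation}

\begin{table}[ht]
\centering
\caption{Properties of $\Xi(1690)$, with $M$ and $\Gamma$ in MeV. The same partial width formula is used for the three models. Ref.~\cite{source} itself quotes $R_1=0.52$, while its branching fractions, with the isospin factor $2/3$, give $R_1=1.27$ and $R_2=0.31$.}\label{results}
\small
\begin{tabular}{ccccc}\hline
&Ref.~\cite{source}&Set A&Set B&Data\\\hline
$M$&1687&1684.7&1684.7&$1684.7\pm1.3^{+2.2}_{-1.6}$ \cite{babar}\\
$\Gamma$&4&8.1&8.1&$8.1^{+3.9+1.0}_{-3.5-0.9}$ \cite{babar}\\
$|g_{\pi\Xi}/g_{\bar K\Sigma}|$&0.09&0.097&0.076&\\
$|g_{\bar K\Lambda}/g_{\bar K\Sigma}|$&0.21&0.334&0.343&\\
$|g_{\eta\Xi}/g_{\bar K\Sigma}|$&0.61&0.540&0.558&\\
$R_1$&1.2&0.67&0.64&$0.50\pm0.26$ \cite{belle}\\
$R_2$&0.17&0.13&0.08&$<0.09$ \cite{pdg}\\\hline
\end{tabular}
\end{table}

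Set B satisfies all four constraints. For comparison, the next-to-leading order model in the preprint of Ref.~\cite{feijoo} has $R_2=0.24$. That work also reports that the WT width stays near 1 MeV when the subtraction constants are varied. Set A shows that the kernel has no such restriction in the isospin limit. Hence these data, by themselves, require neither vector mesons nor higher orders. This is an existence result: the constants were chosen for the purpose, and they may absorb effects of omitted channels. As in Ref.~\cite{source}, we compare an isospin-symmetric pole with Breit-Wigner parameters, and the splitting of the $\bar K\Sigma$ thresholds would affect $R_1$ and $R_2$.

Sekihara \cite{sekihara} attributed the small width to $C_{23}=0$ and the small $C_{13}$, and identified $\bar K\Sigma\to\eta\Xi\to\bar K\Lambda$ as the decay path. Equation~(\ref{gpm}) makes that argument quantitative. The solution also explains the weak $\pi\Xi$ mode. The two terms of $n_1=18z_2z_4-2$ come from the chain $\bar K\Sigma\to\eta\Xi\to\bar K\Lambda\to\pi\Xi$ and from the direct transition. They interfere destructively whenever $\re G_2$ and $G_4$ are negative.

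We now add the vector-baryon channels through the Kroll-Ruderman vertex \cite{pbvb,cascades}, keeping its leading $\vec\sigma\cdot\vec\epsilon$ term, as is done in Ref.~\cite{veloso}. Its flavor structure is
\[
F'\langle\bar B[[P,V],B]\rangle+D'\langle\bar B\{[P,V],B\}\rangle ,
\]
where $P$, $V$, $B$ stand here for the meson and baryon matrices, $F'=0.46$ and $D'=0.8$. The first term has the structure of the WT vertex. The second replaces the $F$-type baryon matrix elements by $D$-type ones. Between channels $1,\dots,4$ and $\rho\Xi$, $\bar K^*\Lambda$, $\bar K^*\Sigma$, $\omega_8\Xi$, the coefficients are
\begin{equation}
K=F'C+D'C',\qquad
C'=\frac12\begin{pmatrix}-4&1&-1&0\\1&-2&-2&1\\-1&-2&2&3\\0&1&3&0\end{pmatrix}.
\end{equation}
The two octets are degenerate for the WT interaction \cite{garcia}: both $p=(1,-1,1,1)$ and $p'=(-3,1,3,1)$ are eigenvectors of $C$ with eigenvalue 3. On the other hand $C'p=p'$ and $C'p'=5p$, an instance of standard SU(3) recoupling \cite{deswart}. Thus $e_\pm=\sqrt5\,p\pm p'$ are eigenvectors of $K$ with eigenvalues $3F'\pm\sqrt5D'=3.17$ and $-0.41$. The squared vertex is 60 times larger for $e_+$ than for $e_-$.

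The $t$-channel and contact vector-baryon kernels also contain a commutator of two meson fields, so they too are combinations of $C$ and $C'$. In the SU(3) limit, and without $s$- and $u$-channel terms, $e_+$ and $e_-$ therefore do not mix. A pole in the $e_+$ sector then has, for any cut-off and coupling strengths,
\begin{equation}
g_1:g_2:g_3:g_4=-\varphi^{-4}:-\varphi^{-3}:1:\varphi^{-1}=-0.146:-0.236:1:0.618,
\end{equation}
with $\varphi=(1+\sqrt5)/2$. This is close to the real parts $-0.07:-0.20:1:0.60$ found numerically with broken SU(3) in Ref.~\cite{source}. It suggests why the vector mesons help to bind precisely this state. The two octets are also split by vector mesons in the SU(6) model of Ref.~\cite{gamermann}.

With broken SU(3), Eq.~(\ref{ratio}) still limits the effect of these channels. Apart from $K$, the vertex depends on the pseudoscalar channel only through $N_i/f_i$. Eliminating the five vector channels at $W_0$ therefore gives
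\begin{equation}
B_{ij}=C_{ij}-\epsilon\,\delta_{i3}\delta_{j3}+s_is_j\,K_i\cdot QK_j,\qquad
s_i=\frac{2W_0-M_\Sigma-M_\Xi}{2W_0-M_i-M_\Xi},
\end{equation}
where $K_i$ is the $i$th row of $K$ and $s=(1.169,\,0.918,\,1,\,1.169)$. The real symmetric $4\times4$ matrix $Q$ contains the coupling strength, the $\omega$-$\phi$ mixing, the vector loops and all vector-baryon rescattering, including the Born terms. Eliminating $\eta\Xi$ then gives $U_{i3}=-\sqrt{\sigma_i\sigma_3}\,(B_{i3}+\theta B_{i4})$, where $\theta=z_4B_{34}/(1-z_4B_{44})$ measures the $\eta\Xi$ admixture. {\it Suppose that $0\le\theta\le\frac13$ and that the eigenvalues of $Q$ lie in $[q,2q]$ for some $q>0$, however large. Then}
\begin{equation}
\gamma<\big[\,27\,(1+\xi_1^2)+26\,(1+\xi_2^2)\,\big]~{\rm MeV}.\label{vb}
\end{equation}

To prove this, write $Q=\frac32q(1+X)$ with $\|X\|\le\frac13$. Then $u\cdot Q\chi>0$ whenever the cosine of the angle between $u$ and $\chi$ exceeds $\frac13$. The cosines we need are
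\[
\begin{array}{c|cccc}
u&0.23K_3+K_1&0.23K_3-K_1&0.34K_3+K_2&0.34K_3-K_2\\\hline
\chi=K_3&0.45&0.63&0.43&0.76\\
\chi=K_3+0.39K_4&0.339&0.71&0.347&0.80
\end{array}
\]
Since $0\le\theta s_4<0.39$, linearity extends the positivity to $\chi=K_3+\theta s_4K_4$. Hence $K_3\cdot Q\chi>0$, and $|K_i\cdot Q\chi|/(K_3\cdot Q\chi)$ is below $0.23$ for $i=1$ and below $0.34$ for $i=2$.

The vector-meson part of $B_{i3}+\theta B_{i4}$ is $s_iK_i\cdot Q\chi$. Its first two components, divided by the third, are thus smaller in modulus than $0.269$ and $0.313$. The WT part is $(-\frac12,\,-\frac32\theta,\,2-\epsilon+\frac32\theta)$, for which these ratios are below $0.256$ and $0.204$. Both third components are positive, so the ratios $\hat t_i$ of the sum obey $|\hat t_1|<0.269$ and $|\hat t_2|<0.313$. In these variables Eq.~(\ref{ratio}) reads $\gamma\le k_0\sum_iy_i\hat t_i^{\,2}(1+\xi_i^2)$, with $k_0y_1=373$ MeV and $k_0y_2=264$ MeV. This gives Eq.~(\ref{vb}).

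The flavor structure thus reduces both coefficients by more than a factor of ten, at any coupling strength. The bound is weaker than Eq.~(\ref{main}), and we have not checked its two conditions for the particular parameters of Refs.~\cite{cascades,veloso}.

For spin 3/2, the same vectors $e_\pm$ diagonalize the $t$-channel and contact kernels in the SU(3) limit. The weights of $\rho\Xi$ and $\bar K^*\Lambda$ in $e_+$ are only 1.5\% and 3.8\%, which may underlie the narrow state related to $\Xi(2120)$ in Ref.~\cite{source}. We claim no bound for that state, since the widths of the vector mesons matter at its energy.

Finally, for isospin 3/2 the WT problem has the channels $\pi\Xi$ and $\bar K\Sigma$, with all $C_{ij}=-1$. Using Eq.~(\ref{identity}) and eliminating $\pi\Xi$, we get
\begin{equation}
\frac1{A_{3/2}}=k_0\Big(\frac1w-z_3\Big),\qquad w=\frac\epsilon2-\frac1{1+z_1}.
\end{equation}
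If $\re G_1\le0$, then $w$ lies in the disc with diameter $[\frac\epsilon2-1,\frac\epsilon2]$. Thus $1/w$ lies outside the open disc with diameter $[-\frac2{2-\epsilon},\frac2\epsilon]$. It follows that $|1/w-z_3|\ge1$ for $0\le z_3\le\frac2\epsilon-1$, which covers $-2.3~{\rm GeV}\le G_3\le0$. Therefore $|A_{3/2}|\le1/k_0<0.22$ fm for all such regulators. The large scattering length that would signal an exotic partner of $\Xi(1690)$ cannot occur with this kernel, in line with the absence of isospin 3/2 states in Ref.~\cite{source}.

\end{document}
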